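# A Landau theorem for sparse stochastic processes: Which parts of the spectrum determine a Lévy noise?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Lévy white noise on $\mathbb R^d$, or a process driven by it, whose Fourier transform is known only on an open set $\Omega$. We ask when these data determine the whole realization. Let $\lambda$ be the mean number of impulses per unit volume. We prove that if $\Omega$ is bounded, the measure of its closure is below $(2\pi)^d(d+1)\lambda$, and the Lévy density is continuous almost everywhere, then no estimator finds the exact location of even one impulse. This holds for noise-free data and without any stability requirement. In particular, no bounded band locates an impulse of a Laplace or alpha-stable noise. The bound is sharp for sets of arbitrary shape: in the absence of a Gaussian component, every open set of larger measure determines the noise almost surely. Finally, infinitely many bands of a common width, however thinly spread, determine every Lévy noise without Gaussian component, even when $\lambda=\infty$. A Gaussian noise is never determined unless $\Omega$ is dense.

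## I. Introduction

The theorems of Shannon and Landau [1] say that the part of a signal whose frequencies lie in $\Omega$ carries $\rho(\Omega)=|\Omega|/(2\pi)^d$ real numbers per unit volume. For a stationary Gaussian process, those numbers reveal nothing about the other frequencies. Unser, Tafti and Sun [2] introduced a non-Gaussian alternative, the innovation model $\mathrm Ls=w$, where $w$ is a Lévy white noise. Their stated motivation was a statistical approach to compressed sensing and sparse recovery. The first question for such an approach is how much of the spectrum must be measured to recover $s$.

Earlier answers concern different settings. Vetterli, Marziliano and Blu [3] proposed the rate of innovation as the analog of the Nyquist rate and attained it for periodic and finite streams of impulses on the line. Infinite streams have been studied under lattice, separation or uniform density conditions [4]–[6], all of which fail for Poisson locations. In several dimensions, Fourier samples that determine all sums of $N$ impulses are studied in [7], and generic identifiability in finite dimension belongs to the theory of secant varieties [8]. For discrete-time sources, the limits of compressed sensing are given by information dimensions [9], [10], but the encoder is designed or random rather than a prescribed band.

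We are not aware of a necessary and sufficient bandwidth for any stationary continuous-domain process of the impulsive type in [2]. The contributions of this paper are:

1. **An impossibility theorem for noise-free data** (Theorem 1). Below the rate $(d+1)\lambda$, no impulse can be located. The key estimate is a lower bound on the entropy rate of bandlimited shot noise that is uniform as the measurement noise vanishes.
2. **Its sharpness for every open set** (Theorem 2). Above that rate, the entire infinite realization is determined, with no condition on the shape of $\Omega$ or on the separation of the impulses.
3. **Exact recovery of noises with infinitely many impulses per unit volume** (Theorem 3), from frequency sets that may have density zero.

Several ingredients are borrowed. Multiplication by a function of small bandwidth is a classical device in sampling theory [11]. Completeness of random exponentials was studied in [12], [13]. Adding double points one at a time, and passing from tangent spaces to identifiability, are ideas from secant varieties [8], [14]. The integration by parts in Appendix II comes from the Malliavin calculus for jump processes [15].

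Section II explains why counting parameters does not settle the problem. Section III fixes the framework, and Section IV states the results. Section V studies bandlimited functions with double zeros on a Poisson set. Sections VI and VII prove the theorems, and Section VIII applies them to the standard examples.

## II. Motivation: Counting parameters on an infinite domain

Consider the first-order model $(\mathrm D-\alpha\,\mathrm{Id})s=w$, with $w=\sum_k a_k\delta(\cdot-x_k)$ a compound Poisson noise of rate $\lambda$. There are $2\lambda$ unknowns per unit time, and the band $(-\pi F,\pi F)$ supplies $F$ samples per unit time. This suggests the threshold $F=2\lambda$, and $\rho(\Omega)=(d+1)\lambda$ in dimension $d$. The count proves neither direction.

Sufficiency cannot come from a worst-case bound on the density of impulses. For $d\ge2$, the comb $\sum_{n\in\mathbb Z}(-1)^n\delta(\cdot-nh\mathbf e_1)$ has zero impulses per unit volume, and its Fourier transform is supported in $\{|\omega_1|\ge\pi/h\}$. When $h$ is small, it is invisible on any given bounded set.

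Necessity is also in doubt. A change of finitely many impulses is always detected, because its Fourier transform is analytic. An ambiguity must therefore move infinitely many impulses at once, across the arbitrarily large gaps and clusters of a Poisson set. Moreover, Landau's density condition is necessary only for *stable* recovery. He showed that uniqueness alone can hold far below it [16]. The usual comparison of information rates at finite signal-to-noise ratio likewise excludes only stable decoders.

## III. Mathematical background

### A. Lévy white noise

Let $w$ be a Lévy white noise on $\mathbb R^d$ with drift $b_1$, Gaussian variance $b_2$ and Lévy measure $V$ [2]. We assume that $\int_{|a|>1}|a|^pV(\mathrm da)<\infty$ for some $p>0$. This is exactly the condition for $w$ to be a tempered distribution [17], [18].

By the Lévy–Itô decomposition [18], $w$ is the sum of a constant, a Gaussian white noise, and an independent compensated sum of *impulses* $a_k\delta(\cdot-x_k)$. The pairs $(x_k,a_k)$ form a Poisson process with intensity $\mathrm dx\,V(\mathrm da)$. The impulses are measurable functions of $w$, and they determine $w$ when $b_2=0$. Their rate is $\lambda=V(\mathbb R\setminus\{0\})\in[0,\infty]$. The moment condition gives $\sum_{|a_k|>1}|a_k\varphi(x_k)|<\infty$ almost surely (a.s.) for $\varphi$ in Schwartz's class $\mathcal S$.

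### B. Partial spectral observations

Throughout, $\Omega=-\Omega$ is open. Let $\mathcal S_\Omega$ consist of the real Schwartz functions whose Fourier transform has compact support in $\Omega$. Knowing $\hat w$ on $\Omega$ means knowing the $\sigma$-field

$$\mathcal G_\Omega=\sigma\big(\langle w,\varphi\rangle:\varphi\in\mathcal S_\Omega\big).$$

**Definition 1.** The set $\Omega$ *determines* $w$ if $w$ is a.s. equal to a $\mathcal G_\Omega$-measurable random distribution. It *locates no impulse* if $\mathbb P(\hat x\in\{x_k\})=0$ for every $\mathcal G_\Omega$-measurable random point $\hat x$.

If $\lambda>0$, the second property excludes the first.

Let $w'$ be a conditionally independent copy of $w$ given $\mathcal G_\Omega$. Then $\Omega$ determines $w$ if and only if $w=w'$ a.s. The pair $(w,w')$ is stationary because $\mathcal G_\Omega$ is shift-invariant. By separability, a.s.

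$$\langle w-w',\varphi\rangle=0\quad\text{for all }\varphi\in\mathcal S_\Omega. \tag{1}$$

### C. Bandlimited functions

For a compact symmetric set $K$, let $\mathcal B_K$ be the space of real $L_2$ functions with spectrum in $K$. Its elements are entire, and they are bounded on $\mathbb R^d$ together with each derivative. The reproducing kernel $e_x$ satisfies $\|e_x\|^2=\rho(K)$. For an orthogonal projector $\Pi$ of finite rank in $\mathcal B_K$,

$$\int\|\Pi e_x\|^2\,\mathrm dx=\operatorname{rank}\Pi. \tag{2}$$

We write $\mathrm Jf(x)=(f(x),\nabla f(x))\in\mathbb R^{d+1}$ for the jet of $f$, and

$$W_K(\Lambda)=\{f\in\mathcal B_K:\mathrm Jf=0\text{ on }\Lambda\}.$$

The closed $\varepsilon$-neighborhood of $K$ is denoted by $K_\varepsilon$.

### D. Standard tools

A Poisson process $\Lambda$ of rate $\lambda$ is ergodic and has a trivial tail $\sigma$-field. It satisfies Mecke's formula $\mathbb E\sum_{x\in\Lambda}F(x,\Lambda\setminus\{x\})=\lambda\int\mathbb EF(x,\Lambda)\,\mathrm dx$, and the analogous formula holds with marks [19].

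Cartan's estimate [20, Lecture 11] reads as follows. Let $F$ be holomorphic with $|F|\le M$ on $|z|\le2eR$, and let $F(0)\ne0$. Then

$$|F(z)|\ge|F(0)|\,\big(|F(0)|/M\big)^{C_0} \tag{3}$$

on $|z|\le R$, outside discs whose radii sum to at most $R/10$. The constant $C_0$ is absolute.

We denote discrete entropy, differential entropy and mutual information by $H$, $h$ and $I$. If $I(X;Y)<\infty$, the law of $(X,Y)$ is absolutely continuous with respect to the product of its marginals [21]. If $U$ has finite variance and $G$ is an independent standard Gaussian vector, de Bruijn's identity states that $\frac{\mathrm d}{\mathrm d\sigma}h(U+\sigma G)=\sigma\,\mathrm{Fi}(U+\sigma G)$, where $\mathrm{Fi}$ is the Fisher information [22].

The letter $C$ denotes constants that may change from line to line.

## IV. Recovery of innovation models from a part of their spectrum

**Theorem 1 (Impossibility).** Let $\Omega$ be bounded, and suppose that one of the following holds:

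1. $V$ has a density $v$ that is continuous almost everywhere, and $\rho(\overline\Omega)<(d+1)\lambda$;
2. $b_2>0$.

Then $\Omega$ locates no impulse.

**Theorem 2 (Recovery at finite rate).** If $b_2=0$ and $(d+1)\lambda<\rho(\Omega)$, then $\Omega$ determines $w$.

**Theorem 3 (Recovery at any rate).** If $b_2=0$ and $\Omega$ contains infinitely many disjoint balls of the same radius, then $\Omega$ determines $w$.

Theorems 2 and 3 allow any Lévy measure $V$. If $b_2>0$ and $\Omega$ is not dense, then $\Omega$ does not determine $w$. Indeed, the Gaussian component tested against a function with spectrum outside $\overline\Omega$ is independent of the data and of the impulses.

The theorems carry over to $s=\mathrm L^{-1}w$, where $\mathrm L$ is a constant-coefficient differential operator and $\mathrm L^{-1}$ is a fixed right inverse, as in [2]. If the symbol of $\mathrm L$ has no zero in $\Omega$, then $\mathrm L^*$ maps $\mathcal S_\Omega$ onto itself. The restrictions of $\hat s$ and $\hat w$ to $\Omega$ are then equivalent data. If the symbol has zeros in $\Omega$, the first restriction still determines the second, so Theorems 2 and 3 remain valid.

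## V. Double zeros on a Poisson set

In this section, $\Lambda$ is a Poisson process of rate $\lambda\in(0,\infty)$. Let $\chi$ be a real Schwartz function with spectrum in the closed ball of radius $\varepsilon$ and with $\chi(0)=1$. We use two observations.

**(M)** Let $f\in\mathcal B_K$ with $f(x)\ne0$, and let $P$ be a polynomial. Then $fP\chi(\cdot-x)$ is a Schwartz function with spectrum in $K_\varepsilon$, and it inherits the double zeros of $f$. By choosing $P$, we can give it any jet at $x$ and also make it vanish at a prescribed point $x'\ne x$.

**(P)** If $W_K(\Lambda)\ne\{0\}$ a.s., then a.s. every $x\in\Lambda$ admits $f_x\in W_K(\Lambda\setminus\{x\})$ with $f_x(x)\ne0$. This follows from Mecke's formula, because the zero set of a nonzero analytic function has measure zero.

### A. The critical density

**Proposition 1.** Almost surely, $W_K(\Lambda)\ne\{0\}$ if $(d+1)\lambda<\rho(K)$, and $W_K(\Lambda)=\{0\}$ if $(d+1)\lambda>\rho(K)$.

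*Proof.* By ergodicity, the event $W_K(\Lambda)\ne\{0\}$ has probability zero or one.

For $A\subset\mathbb R^d$, let $\Pi_A$ project onto $W_K(\Lambda\cap A)^\perp$. Its rank is at most $(d+1)\#(\Lambda\cap A)$. Let $Q$ be a cube and $Q_t$ its $t$-neighborhood. For $x\in Q$, the ball $B(x,t)$ lies in $Q_t$. Stationarity and (2) therefore give

$$|Q|\;\mathbb E\|\Pi_{B(0,t)}e_0\|^2\le(d+1)\lambda\,|Q_t|.$$

Letting $Q$ grow and then $t\to\infty$ yields $\mathbb E\|\Pi_{\mathbb R^d}e_0\|^2\le(d+1)\lambda$. Since $\|e_0\|^2=\rho(K)$, this proves the first claim.

Now suppose that $W_K(\Lambda)\ne\{0\}$ a.s. Give the points of $\Lambda$ independent uniform labels, and let $\Lambda_{<x}$ consist of the points whose label is smaller than that of $x$. Let $\Pi^x$ project onto

$$W_{K_\varepsilon}(\Lambda_{<x})\ominus W_{K_\varepsilon}(\Lambda_{<x}\cup\{x\}).$$

These spaces are mutually orthogonal. By (P) and (M), each has dimension $d+1$. Mecke's formula, stationarity and (2) give

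$$(d+1)\lambda=\mathbb E\sum_{x\in\Lambda}\|\Pi^xe_0\|^2\le\rho(K_\varepsilon).$$

Letting $\varepsilon\to0$ proves the second claim. ∎

### B. Interpolation below the critical density

The next statement holds simultaneously at all points. This matters because a competing signal may place its impulses at locations that depend on $\Lambda$.

**Proposition 2.** Let $(d+1)\lambda<\rho(K)$ and $\varepsilon>0$. Almost surely, for every $x\in\mathbb R^d$ and $c\in\mathbb R^{d+1}$, there is a real $\varphi\in\mathcal S$ with spectrum in $K_{2\varepsilon}$ such that $\mathrm J\varphi(x)=c$ and $\mathrm J\varphi=0$ on $\Lambda\setminus\{x\}$.

*Proof.* For $x\in\Lambda$, combine Proposition 1, (P) and (M). For the other points, let $Z(\Lambda)$ be the set of common zeros of $W_{K_\varepsilon}(\Lambda)$. By (M), it suffices to prove that $Z(\Lambda)\subset\Lambda$.

Let $x'\in Z(\Lambda)\setminus\Lambda$, let $F\subset\Lambda$ be finite, and let $g\in W_{K_\varepsilon}(\Lambda\setminus F)$. For each $x\in F$, (P) and (M) provide $g_x\in W_{K_\varepsilon}(\Lambda\setminus\{x\})$ with $\mathrm Jg_x(x)=\mathrm Jg(x)$ and $g_x(x')=0$. Then $g-\sum_{x\in F}g_x$ belongs to $W_{K_\varepsilon}(\Lambda)$, so $g(x')=0$. Hence

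$$Z(\Lambda)\setminus\Lambda\subset Z_\infty:=\bigcap_nZ\big(\Lambda\setminus[-n,n]^d\big).$$

The closed random set $Z_\infty$ is stationary, and the event that it meets a given closed ball is a tail event. If it were nonempty with positive probability, it would a.s. meet every rational ball, and would thus equal $\mathbb R^d$. This contradicts Proposition 1. ∎

### C. Quantitative uniqueness above the critical density

A Poisson set is not a set of stable sampling. The following substitute is proved in Appendix I.

**Proposition 3.** Let $(d+1)\lambda>\rho(K)$. There is a constant $C$ such that, for every integer $n\ge d+1$ and every $x\in\mathbb R^d$, the following holds with probability at least $1-C/n^2$:

$$f\in\mathcal B_K,\quad\|f\|\le1,\quad\sum_{y\in\Lambda}|\mathrm Jf(y)|^2\le e^{-Cn}\quad\Longrightarrow\quad|f(x)|<e^{-n}.$$

## VI. Below the critical rate

Let $K$ be a finite symmetric union of cubes of the grid $(2\pi/r)\mathbb Z^d$. Modulated products of sinc functions give a real orthonormal basis $\{\phi_m\}$ of $\mathcal B_K$. It consists of the $r\mathbb Z^d$-translates of $M_0=\rho(K)r^d$ functions, each bounded by $C\prod_i(1+|x_i|)^{-1}$.

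**Proposition 4 (Entropy of bandlimited shot noise).** Let $w_1$ be a centered compound Poisson noise whose Lévy density $v_1$ is a step function with compact support in $\mathbb R\setminus\{0\}$. Assume that $(d+1)\int v_1>\rho(K)$. Let $U_1\in\mathbb R^M$ collect any $M$ of the coefficients $\langle w_1,\phi_m\rangle$, and let $G$ be an independent standard Gaussian vector. Then

$$h(U_1+\sigma G)\ge-CM\qquad(0<\sigma\le1), \tag{4}$$

where $C$ does not depend on $\sigma$ or on the chosen coefficients.

The proof is in Appendix II. Because (4) is uniform in $\sigma$, the noise $w_1$ masks any other signal as well as a Gaussian noise would, up to a bounded amount of information per coefficient.

*Proof of Theorem 1.* We first split the noise into independent parts.

In case 1, choose $K\supset\Omega$ as above and $p\in(0,1)$ such that $\rho(K)<(1-p)(d+1)\lambda$. Since $v$ is continuous almost everywhere, lower Darboux approximation gives a step function $v_1\le(1-p)v$ that satisfies the hypotheses of Proposition 4.

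Fix $A>1$ and attach independent uniform marks to the impulses. Let $w_2$ be the centered sum of the impulses with $1/A\le|a|\le A$ and mark below $p$. Let $w_1$ be the centered sum of those whose mark lies in $[p,p+v_1(a)/v(a))$. Then $w=w_1+w_2+w_3$ with three independent terms, and $w_1$ has Lévy density $v_1$.

In case 2, take any such $K\supset\Omega$ and $p=1/2$. Define $w_2$ in the same way, and let $w_1$ be the Gaussian component. Then (4) is immediate.

Let $U_1$ and $U_2$ be the coefficients of $w_1$ and $w_2$ attached to the translates $rn$ with $n\in\{-N,\dots,N\}^d$. Thus $M=M_0(2N+1)^d$. Put $Y_N=U_1+U_2+\sigma G$. Its covariance is a bounded multiple of the identity, so $h(Y_N)\le CM$. By (4),

$$I(w_2;Y_N)=h(Y_N)-h(U_1+\sigma G)\le CM.$$

Let $X_n$ be the configuration of impulses of $w_2$ in the cell $rn+[0,r)^d$. The $X_n$ are independent, so $\sum_nI(X_n;Y_N)\le CM$. By stationarity, every $n\in\{-N+t,\dots,N-t\}^d$ contributes at least $I(X_0;Y_t)$ to this sum. Letting $N\to\infty$ gives $I(X_0;Y_t)\le CM_0$.

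Now let $\sigma\to0$, using the lower semicontinuity of mutual information, and then let $t\to\infty$. The complete sequence of coefficients of $w_1+w_2$ carries at most $CM_0$ units of information about $X_0$. This sequence and the independent term $w_3$ determine $\mathcal G_\Omega$. Therefore

$$I(X_n;\mathcal G_\Omega)\le CM_0<\infty\qquad\text{for every }n.$$

Let $\hat x$ be $\mathcal G_\Omega$-measurable. If $X_n$ were independent of $\mathcal G_\Omega$, then $\hat x$ would a.s. miss the locations in $X_n$. By absolute continuity, it also misses them under the true law. Thus $\hat x$ is a.s. not a location of $w_2$. Since the marks are independent of $w$,

$$p\;\mathbb P\big(\hat x=x_k\text{ for some }k\text{ with }1/A\le|a_k|\le A\big)=0.$$

Letting $A\to\infty$ completes the proof. ∎

## VII. Above the critical rate

### A. Finite rate of innovation

The idea is that a second solution $w'$ would provide a description of $w$ that is shorter than its entropy. We describe $w'$ with a few coordinates omitted, and recover both $w$ and the omitted coordinates from (1).

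*Proof of Theorem 2.* We may assume $\lambda>0$ and remove the constant term, so that $w=\sum a_k\delta(\cdot-x_k)$. Let $\Lambda$ and $\Lambda'$ be the sets of locations of $w$ and $w'$. Choose $K$ and $\varepsilon$ with $(d+1)\lambda<\rho(K)$ and $K_{2\varepsilon}\subset\Omega$.

Let $\mathcal S_0$ be the separable Fréchet space of real Schwartz functions with spectrum in $K_{2\varepsilon}$, and fix a dense sequence $(\varphi_i)$ in it. Events defined by the existence of an element of $\mathcal S_0$ are analytic, and hence measurable after completion.

If $\Lambda'\subset\Lambda$ a.s., then (1) and Proposition 2 with $c=(1,0,\dots,0)$ give $w=w'$. We assume the contrary and derive a contradiction.

*Step 1: Coordinates and candidates.* We use the cells $rn+[0,r)^d$, where the integer $r$ is chosen below. An impulse $(x,a)$ in cell $n$ has the scale $m=\lceil|a|\rceil$ and the $d+1$ *coordinates* $(a,\,m(x-rn))$. For such a coordinate $u$, let $D_u\varphi$ be the derivative of $a\varphi(x)$ with respect to $u$, with $m$ fixed. It equals $\varphi(x)$ or $(a/m)\partial_i\varphi(x)$, so $|D_u\varphi|\le|\mathrm J\varphi(x)|$.

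Call an impulse $(x,a)$ of $w'$ with $x\notin\Lambda$ *$A$-regular* if some $\varphi\in\mathcal S_0$ satisfies

$$\mathrm J\varphi=0\text{ on }\Lambda,\qquad(a/m)\,\partial_1\varphi(x)=1,\qquad|\mathrm J\varphi(y)|\le A(1+|y-x|)^{-d-1}\ \text{ for all }y.$$

By Proposition 2, each such impulse is $A$-regular for some $A$. By stationarity, we can fix $A$ so that $[0,1)^d$ contains an $A$-regular impulse with probability $q>0$.

In each cube $rn+[0,1)^d$, select the lexicographically first $A$-regular impulse, if there is one. Call its first location coordinate a *candidate*. Choose $r$ so large that $A\sum_{n\ne0}(1+(r-1)|n|_\infty)^{-d-1}\le1/4$.

*Step 2: Test functions.* Let $\mathcal U$ and $\mathcal U'$ be the sets of coordinates of $w$ and $w'$, and let $\mathcal C\subset\mathcal U'$ be the set of candidates. Every $u\in\mathcal U\cup\mathcal C$ has an *exact* test function $\varphi\in\mathcal S_0$, in the following sense:

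- If $u\in\mathcal U$, then $D_{u'}\varphi=\delta_{uu'}$ for all $u'\in\mathcal U$. Such a function exists by Proposition 2.
- If $u\in\mathcal C$, then $D_{u'}\varphi=0$ on $\mathcal U$ and $\sum_{u'\in\mathcal C}|D_{u'}\varphi-\delta_{uu'}|\le1/4$. Such a function exists by Step 1.

The sum $\sum_{u'\in\mathcal U'}|D_{u'}\varphi|$ is a.s. finite. Fix $B\ge1$ so large that, on average, at most $q/8$ elements of $\mathcal U\cup\mathcal C$ per cell have no exact test function for which this sum is less than $B$.

For dyadic $\eta\le1$, the *box* of an impulse is the dyadic cube of side $\eta$ that contains its coordinates. Write $[\,\cdot\,]$ for the supremum of the absolute value over the relevant box. A coordinate $u\in\mathcal U\cup\mathcal C$ in cell $n$ is *resolved* if some $\varphi=\varphi_i(\cdot-rn)$ with $i\le i_0$ satisfies $\sum_{u'\in\mathcal U'}[D_{u'}\varphi]\le B$ together with

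$$\sum_{u'\in\mathcal U}[D_{u'}\varphi-\delta_{uu'}]\le\frac14\qquad\text{if }u\in\mathcal U, \tag{5}$$

$$\sum_{u'\in\mathcal C}[D_{u'}\varphi-\delta_{uu'}]\le\frac12\quad\text{and}\quad\sum_{u'\in\mathcal U}[D_{u'}\varphi]\le\frac1{8B}\qquad\text{if }u\in\mathcal C. \tag{6}$$

We have $\sum_{x\in\Lambda\cup\Lambda'}(1+|x|)^{-d-1}<\infty$ a.s. By density and dominated convergence, a coordinate that has an exact test function with sum below $B$ is therefore resolved for all large $i_0$ and small $\eta$. Fix $i_0$ and $\eta$ so that, on average, at most $q/4$ elements of $\mathcal U\cup\mathcal C$ per cell are not resolved.

The *base data* of a cell list the impulses of $w$ and of $w'$ in lexicographic order of location. They record each scale and box, the candidate and resolved coordinates, and the least admissible index $i$ for each resolved coordinate. An impulse requires $O(1+\log m)$ bits, and $\mathbb E\log m<\infty$. The base data of a cell thus have finite entropy.

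*Step 3: Contraction.* Let $\delta\le\eta$ be dyadic. Let $Y_n$ consist of the base data of cell $n$ and the $\delta$-quantized values of all its coordinates in $\mathcal U\cup\mathcal U'$, except the resolved ones.

Take two realizations of $(w,w')$ that satisfy (1), with absolutely convergent sums, and that have the same $Y=(Y_n)_n$. Their coordinates correspond to each other and lie in the same boxes. Let $\Delta_u$ be their differences. Put $\alpha=\sup_{\mathcal U}|\Delta_u|$ and $\beta=\sup_{\mathcal U'}|\Delta_u|$, both of which are at most $\eta$. Subtracting the two instances of (1) gives

$$\sum_{u'\in\mathcal U}\overline{D_{u'}\varphi}\;\Delta_{u'}=\sum_{u'\in\mathcal U'}\overline{D_{u'}\varphi}\;\Delta_{u'},$$

where the bar denotes an average along a segment in the box. A coordinate that is not resolved has $|\Delta_u|\le\delta$. For the resolved ones we use (5) and (6). This yields

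$$\alpha\le\delta+\frac\alpha4+B\beta,\qquad\beta\le\frac\beta2+\frac\alpha{8B}+B\delta,$$

and hence $\alpha\le6B^2\delta$.

Let $X_n$ be the ordered list of the pairs $(\lfloor a/\delta\rfloor,\lfloor(x-rn)/\delta\rfloor)$ for the impulses of $w$ in cell $n$. Let $N$ be the length of $X_0$. Given $Y$, the list $X_0$ takes at most $C^N$ values. Thus $H(X_0\mid Y)\le C$, uniformly in $\delta$.

*Step 4: Entropy count.* The $X_n$ are i.i.d. and jointly stationary with $Y$. For a cube $Q\subset\mathbb Z^d$ with $t$-neighborhood $Q_t$, it follows that

$$|Q|\,H(X_0)\le|Q_t|\,H(Y_0)+|Q|\,H\big(X_0\mid Y_n,\ |n|\le t\big).$$

Letting $Q$ grow and then $t\to\infty$ gives

$$H(X_0)\le H(Y_0)+C. \tag{7}$$

Put $\mu=\lambda r^d$, and let $H_\delta<\infty$ be the entropy of one quantized amplitude $\lfloor a/\delta\rfloor$. Given $N$, the amplitudes are i.i.d. and independent of the locations. Sorting the locations loses at most $\log N!$ of entropy. Therefore

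$$H(X_0)\ge\mu H_\delta+\mu d\log(1/\delta)-C.$$

In $Y_0$, the amplitudes of $w'$ cost at most $\mu H_\delta+C$. Given the base data, every other recorded coordinate costs at most $\log(\eta/\delta)$. The mean number of these coordinates is at most $\mu d-q+q/4$. Hence

$$H(Y_0)\le\mu H_\delta+\big(\mu d-\tfrac34q\big)\log(1/\delta)+C.$$

For small $\delta$, these two bounds contradict (7). ∎

### B. Infinitely many bands

The next proof recovers the impulses by averaging over frequencies, in the spirit of Wiener's lemma on atoms.

*Proof of Theorem 3.* Choose balls $B(\xi_l,2\varepsilon)\subset\Omega$ with $|\xi_1|>2\varepsilon$ and $|\xi_{l+1}|\ge|\xi_l|+4\varepsilon$. Let $g\ge0$ be a Schwartz function with spectrum in the closed ball of radius $\varepsilon$, such that $g(0)=1>g(x)$ for $x\ne0$. The functions $\varphi_{l,z}(x)=\cos(\xi_l\cdot x)\,g(x-z)$ belong to $\mathcal S_\Omega$. They have integral zero, so constant terms of $w$ play no role.

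We claim that, for fixed $z$ and $t$,

$$\frac1N\sum_{l\le N}e^{\mathrm jt\langle w,\varphi_{l,z}\rangle}\longrightarrow\prod_kJ_0\big(t\,a_k\,g(x_k-z)\big)\quad\text{in probability}, \tag{8}$$

where $J_0$ is the Bessel function. The product converges because $\sum_ka_k^2g(x_k-z)^2<\infty$ a.s.

The compensated impulses with $|a|\le\eta$ contribute a variance of at most $\|g\|^2\int_{|a|\le\eta}a^2V(\mathrm da)$ to $\langle w,\varphi_{l,z}\rangle$. Those with $|a|>\eta$ and $|x|>R$ contribute at most $\sum|a_k|g(x_k-z)$, summed over this range. Both bounds are uniform in $l$, and both become small when we choose first $\eta$ and then $R$. It therefore suffices to prove (8) for the finitely many remaining impulses.

Condition on their number and amplitudes. Their locations are then independent and uniform in a ball. The summand in (8) is a continuous function of the locations and of the phases $\xi_l\cdot x_k$. Its mean over independent uniform phases is the product in (8). By approximation with trigonometric polynomials in the phases, it remains to show that

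$$\frac1N\sum_{l\le N}e^{\mathrm j\xi_l\cdot y}\longrightarrow0\quad\text{in mean square},$$

for $y=\sum_km_kx_k$ and a nonzero integer vector $(m_k)$. This follows from the Riemann–Lebesgue lemma, since $y$ has a density and $|\xi_l-\xi_{l'}|\ge4\varepsilon|l-l'|$. The claim is proved.

As a function of $t$, the product in (8) determines the multiset of the nonzero numbers $|a_k|g(x_k-z)$. Its first positive zero gives the largest number, after which we divide by the corresponding factor and repeat. These multisets therefore agree for $w$ and $w'$ at all rational $z$.

Fix $k$. For rational $z$ near $x_k$, we have $|a_k|g(x_k-z)=|a_i'|g(x_i'-z)$ for some $i$ in a fixed finite set. The product of the corresponding differences is analytic in $z$ and vanishes on a dense subset of a ball. One factor thus vanishes identically, and comparing maxima gives $x_k=x_i'$. By symmetry, $w$ and $w'$ have the same locations.

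To identify the amplitudes, put $\psi_N(x)=g(x)N^{-1}\sum_{l\le N}\cos(\xi_l\cdot x)$. Then $\psi_N(0)=1$, $|\psi_N|\le g$, $\int\psi_N=0$, and $\|\psi_N\|\to0$ by orthogonality. The same truncation shows that $\langle w,\psi_N\rangle\to0$ in probability. By Mecke's formula and the Borel–Cantelli lemma, there is a deterministic subsequence along which a.s.

$$\langle w,\psi_N(\cdot-x_k)\rangle\longrightarrow a_k\qquad\text{for all }k.$$

The same holds for $w'$. By (1) the amplitudes agree, so $w=w'$. ∎

## VIII. The standard examples revisited

The results separate the three families of innovations considered in [2].

1. *Gaussian noise* is not determined by any set that is not dense.
2. *Compound Poisson noise* with an almost everywhere continuous amplitude density has an all-or-nothing transition. For bounded $\Omega$ with negligible boundary, all impulses are recovered if $\rho(\Omega)>(d+1)\lambda$, and none is located if $\rho(\Omega)<(d+1)\lambda$.
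3. *Laplace and non-Gaussian alpha-stable noises* have $\lambda=\infty$. No bounded band locates any of their impulses. Yet they are determined by any infinite symmetric family of disjoint bands of equal width, even one centered at $\pm2^{2^l}$.

The second case yields a sampling theorem.

**Corollary 1.** Let $s=\mathrm L^{-1}w$, where the symbol of $\mathrm L$ has no real zero and $w$ is a compound Poisson noise with an almost everywhere continuous amplitude density. Let $\psi\in\mathcal S$ be real, with $\hat\psi$ nonzero on $(-\pi F,\pi F)^d$ and zero elsewhere. The samples $(\psi*s)(n/F)$, $n\in\mathbb Z^d$, determine $s$ a.s. if $F^d>(d+1)\lambda$. They locate no impulse if $F^d<(d+1)\lambda$.

*Proof.* Let $\Omega=(-\pi F,\pi F)^d$ and $\varphi\in\mathcal S_\Omega$. The quotient $\hat\varphi(\omega)/\hat\psi(-\omega)$ is smooth and compactly supported in $\Omega$. Its Fourier series expresses $\langle s,\varphi\rangle$ in terms of the samples, so Theorem 2 applies. Conversely, the samples are determined by $\hat s$ on any larger cube, so Theorem 1 applies. ∎

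## IX. Conclusion

For compound Poisson innovations with a regular amplitude density, we have shown that the rate of innovation is the exact bandwidth needed for recovery, in every dimension and for every bounded open band with negligible boundary. Below that rate, unlimited measurement precision does not locate a single impulse. We have also shown that every Lévy noise without Gaussian component can be recovered from a set of frequencies of density zero.

Three questions remain open. We have not treated the case $\rho(\Omega)=(d+1)\lambda$. For amplitude laws with atoms, Theorem 2 applies, but we expect the true threshold to be lower. Finally, the recovery theorems provide neither an efficient algorithm nor a rate of convergence in the presence of measurement noise.

## Appendix I: Proof of Proposition 3

We take $x=0$ and choose $\varepsilon$ with $\rho(K_\varepsilon)<(d+1)\lambda$. The plan is to show that one function violating the conclusion generates of the order of $n^d$ almost invisible functions in $\mathcal B_{K_\varepsilon}$, all concentrated in a ball of radius $O(n)$.

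*1) A space of multiples.* Let $f\in\mathcal B_K$ with $\|f\|\le1$ and $|f(0)|\ge e^{-n}$. Take $\chi$ as in Section V, and choose $c>0$ with $\chi\ge1/2$ on $B(0,c)$. Define

$$\mathcal W=\{f\,P\,\chi(\cdot/n)^n:\deg P\le n\}\subset\mathcal B_{K_\varepsilon}.$$

Its dimension is at least $n^d/d!$.

Let $g=fP\chi(\cdot/n)^n$, normalized so that the maximum of $|P|$ on the closed ball of radius $cn$ equals one. On each complex line through the origin with a real direction, the Chebyshev–Bernstein inequality gives $|P(z)|\le(1+2|z|/(cn))^n$. Since $|\chi(y)|\le C(1+|y|)^{-2}$,

$$|P(x)\chi(x/n)^n|\le\Big(\frac C{1+|x|/n}\Big)^n. \tag{9}$$

Consider a line through the origin and a maximizer of $|P|$ in that ball. Apply (3) with $R=2cn$ on this line, to $f$ centered at the origin and to $P$ centered at the maximizer. In both cases $M/|F(0)|\le e^{Cn}$. The exceptional sets have total length at most $0.8\,cn$, so they do not cover the diameter of the ball. Hence $|g|\ge e^{-Cn}$ at some point. Since $|g(x)|^2\le\rho(K_\varepsilon)\|g\|^2$, we obtain $\|g\|\ge e^{-C_1n}$.

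Combining this with (9), we find a constant $R_0$ such that, for all $n\ge d+1$ and $g\in\mathcal W$,

$$\int_{B(0,R_0n)}g^2\ge\tfrac12\|g\|^2. \tag{10}$$

The function in (9) has spectrum in the ball of radius $\varepsilon$. By Bernstein's inequality, it and its gradient are bounded by $e^{Cn}$. Therefore

$$\sum_{y\in\Lambda}|\mathrm Jg(y)|^2\le e^{C_2n}\|g\|^2\sum_{y\in\Lambda}|\mathrm Jf(y)|^2. \tag{11}$$

The constants $R_0$ and $C_2$ depend only on $K$ and $\chi$.

*2) A local bound on dimension.* For $t,\gamma>0$, put

$$\kappa(x)=\sup\Big\{g(x)^2:\ g\in\mathcal B_{K_\varepsilon},\ \|g\|\le1,\ \sum_{y\in\Lambda\cap B(x,t)}|\mathrm Jg(y)|^2\le\gamma\Big\}.$$

This field is stationary and bounded, and it has a finite range of dependence. By Proposition 1 and weak compactness, $\kappa(0)\to0$ a.s. as $t\to\infty$ and $\gamma\to0$. Fix $t$ and $\gamma$ so that $|B(0,R_0)|\,\mathbb E\kappa(0)\le1/(4\,d!)$.

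The integral of $\kappa$ over $B(0,R_0n)$ is a sum of $O(n^d)$ bounded terms with finite-range dependence. Its fourth central moment is thus $O(n^{2d})$. With probability at least $1-Cn^{-2d}$, we therefore have

$$\int_{B(0,R_0n)}\kappa<\frac{n^d}{2\,d!}. \tag{12}$$

Suppose that (12) holds and that $\sum_\Lambda|\mathrm Jf|^2\le\gamma e^{-C_2n}$. Let $(g_i)$ be an orthonormal basis of $\mathcal W$. By (11),

$$\sum_ig_i(x)^2=\sup_{g\in\mathcal W,\ \|g\|=1}g(x)^2\le\kappa(x).$$

Then (10) and (12) give $\dim\mathcal W<n^d/d!$, a contradiction. ∎

## Appendix II: Proof of Proposition 4

Write $v_1=\sum_ic_i\mathbf 1_{I_i}$ with disjoint open intervals $I_i$. Choose a smooth function $\zeta_0:\mathbb R\to[0,1]$, compactly supported in $\bigcup_iI_i$, such that $(d+1)\int_{\{\zeta_0=1\}}v_1>\rho(K)$. Let $\Lambda$ be the set of locations of the impulses with $\zeta_0(a)=1$. Identify the span of the $M$ chosen basis functions with $\mathbb R^M$, and put $\mathbf e(x)=(\phi_m(x))_m$.

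*1) Small eigenvalues.* Let $\mathcal N(t)$ be the number of eigenvalues at most $t$ of the quadratic form $f\mapsto\sum_{y\in\Lambda}|\mathrm Jf(y)|^2$ on this span. Take $t=e^{-Cn}$ as in Proposition 3, and let $(g_i)$ be the corresponding orthonormal eigenfunctions.

We always have $\sum_ig_i(x)^2\le|\mathbf e(x)|^2$. At each $x$, we also have $\sum_ig_i(x)^2\le e^{-2n}$, except with probability $C/n^2$. Integrating over $x$ gives

$$\mathbb E\,\mathcal N(e^{-Cn})\le\frac{CM}{n^2}+\sum_m\int\min(e^{-2n},\phi_m^2)\le\frac{CM}{n^2}+e^{-n/2}\sum_m\int|\phi_m|^{3/2}\le\frac{CM}{n^2}.$$

Since $\mathcal N\le M$, summation over $n$ yields

$$\int_0^1\mathbb E\,\mathcal N(t)\,\frac{\mathrm dt}t\le CM. \tag{13}$$

*2) Integration by parts.* Let $\zeta_D$ be a smooth cutoff with compact support in an open cube $D$, with $0\le\zeta_D\le1$ and $|\nabla\zeta_D|\le1$. Condition on the impulses outside $D$ and on the number of impulses in each set $I_i\times D$. The remaining parameters $\theta_k=(a_k,x_k)$ are independent and uniform on these sets, and $U_1$ equals $\sum_ka_k\mathbf e(x_k)$ plus a constant.

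Put $\zeta_k=\zeta_0(a_k)\zeta_D(x_k)$, and let $\mathbf A_k$ be the $M\times(d+1)$ Jacobian of $a_k\mathbf e(x_k)$. For $0<\gamma\le1$, define

$$\mathbf T=\sum_k\zeta_k^2\mathbf A_k\mathbf A_k^T,\qquad\mathbf R=(\mathbf T+\gamma^2\mathbf I)^{-1},\qquad\mathbf Q_k=\zeta_k^2\mathbf A_k^T\mathbf R.$$

Then $\sum_k\mathbf A_k\mathbf Q_k+\gamma^2\mathbf R=\mathbf I$. Stack the $\mathbf Q_k$ into a matrix $\mathbf Q$. Its $M$ columns are vector fields in $\theta=(\theta_k)$, and $\operatorname{div}\mathbf Q\in\mathbb R^M$ denotes the vector of their divergences.

Let $Y=U_1+\sigma G$. For a smooth compactly supported function $\Psi$, integration by parts in $\theta$ and in $G$ gives

$$\mathbb E\,\nabla\Psi(Y)=\mathbb E\Big[\Psi(Y)\big(-\operatorname{div}\mathbf Q+\sigma^{-1}\gamma^2\mathbf RG\big)\Big].$$

There is no boundary term, because $\mathbf Q_k$ is compactly supported in the variable $\theta_k$. Up to sign, the score of $Y$ is the conditional expectation of the vector in parentheses. Since $G$ is centered and independent of the impulses,

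$$\sigma^2\,\mathrm{Fi}(Y)\le\sigma^2\,\mathbb E|\operatorname{div}\mathbf Q|^2+\mathbb E\|\gamma^2\mathbf R\|_{\rm HS}^2, \tag{14}$$

where $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm.

For each column $\mathbf q$ of $\mathbf Q$, two further integrations by parts give

$$\mathbb E(\operatorname{div}\mathbf q)^2=\mathbb E\sum_{i,l}\partial_lq_i\,\partial_iq_l\le\mathbb E\sum_{i,l}(\partial_lq_i)^2.$$

Put $b(x)^2=\sum_{|\nu|\le2}|\partial^\nu\mathbf e(x)|^2$. Bessel's and Bernstein's inequalities give $b\le C$ and $\int b^2\le CM$.

Let $\partial$ be the derivative in one component of $\theta_k$. The amplitudes are bounded, so both $\partial(\zeta_k^2\mathbf A_k^T)$ and $\partial\mathbf T$ have Hilbert–Schmidt norm at most $Cb(x_k)$. In operator norm, $\|\mathbf R\|\le\gamma^{-2}$. Also $\|\mathbf Q\|\le\gamma^{-1}$, because $\mathbf Q^T\mathbf Q\le\mathbf R\mathbf T\mathbf R$. The identity $\partial\mathbf R=-\mathbf R(\partial\mathbf T)\mathbf R$ now gives $\|\partial\mathbf Q\|_{\rm HS}\le C\gamma^{-3}b(x_k)$. Summing over the impulses, we obtain

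$$\mathbb E|\operatorname{div}\mathbf Q|^2\le C\gamma^{-6}M, \tag{15}$$

uniformly in $D$.

*3) The entropy bound.* Let $\zeta_D$ increase to one. Then $\mathbf T$ increases to a matrix that dominates $c$ times the quadratic form of part 1), for some $c>0$, because the amplitudes are bounded away from zero. An eigenvalue larger than $\gamma$ contributes at most $\gamma^2$ to $\|\gamma^2\mathbf R\|_{\rm HS}^2$, and any other eigenvalue contributes at most one. With $\gamma=\sigma^{1/4}$, (14) and (15) yield

$$\sigma^2\,\mathrm{Fi}(U_1+\sigma G)\le CM\sigma^{1/2}+\mathbb E\,\mathcal N(\sigma^{1/4}/c).$$

By (13), the integral of the right-hand side against $\mathrm d\sigma/\sigma$ over $(0,1]$ is at most $CM$. De Bruijn's identity gives

$$h(U_1+\sigma G)\ge h(U_1+G)-CM\ge h(G)-CM\ge-CM.\qquad∎$$
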